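\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conj}[definition]{Conjecture}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Multiplicatively badly approximable matrices modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m+n\geq 3$. We show that for every large prime $p$ there is a matrix $\bs{A}\in\mb{Z}^{m\times n}$, with rows $A_{i}$, such that
$$\prod_{j=1}^{n}\max\{1,|q_{j}|\}\prod_{i=1}^{m}\max\left\{\frac1p,\left\|\frac{A_{i}\bs{q}}{p}\right\|\right\}\gg\frac{\log\log p}{(\log p)^{m+n-1}}$$
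for all $\bs{q}\in\mb{Z}^{n}\setminus p\mb{Z}^{n}$. This exceeds the classical averaging bound by an unbounded factor. The case $m=1$ concerns the Zaremba index of lattice rules, and the case $n=1$ is the discrete Littlewood problem. We also reach the expected exponent $m+n-2$, up to a factor $\log\log p$, for all vectors $(\bs{A}\bs{q},\bs{q})$ modulo $p$ except those in which two prescribed coordinates have the same size up to a factor $p^{o(1)}$. The proof combines a Cantor-type construction, which controls half of the vectors, with expansion in $\SL_{2}(\mb{F}_{p})$, which joins this half to its mirror image.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $m,n$ are positive integers with $d:=m+n\geq3$, the prime $p$ is large in terms of $d$, and $L:=\log p$. Constants, including those implied by $\ll$ and $O(\cdot)$, depend at most on $d$. We write $\|x\|$ for the distance from $x\in\mb{R}$ to $\mb{Z}$. An element $x\in\mb{F}_{p}$ is identified with its representative in $(-p/2,p/2)$, and $|x|$ is the absolute value of that representative. For a vector $\bs{h}$ of any length we put
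$$\Pi(\bs{h}):=\prod_{i}\max\{1,|h_{i}|\}.$$
We denote by $\mc{V}$ the set of $n$-dimensional subspaces of $\mb{F}_{p}^{d}$, and by $\mb{P}$ and $\mb{E}$ the uniform probability and the mean on $\mc{V}$. For $\bs{A}\in\mb{F}_{p}^{m\times n}$ we set
$$V_{\bs{A}}:=\{(\bs{A}\bs{q},\bs{q}):\bs{q}\in\mb{F}_{p}^{n}\}\in\mc{V},\qquad \rho(\bs{A}):=\min_{\bs{h}\in V_{\bs{A}}\setminus\{\bs{0}\}}\Pi(\bs{h}).$$
Thus $\rho(\bs{A})/p^{m}$ is the minimum of the product displayed in the abstract.

\subsection{Background}
Littlewood's conjecture predicts that
$$\Pi(\bs{q})\prod_{i=1}^{m}\|A_{i}\bs{q}\|,\qquad\bs{q}\in\mb{Z}^{n}\setminus\{\bs{0}\},$$
has infimum zero for every real $m\times n$ matrix. It is then natural to ask how slowly this product can tend to zero. Fregoli \cite{Fregoli}, extending work of Moshchevitin \cite{Moshchevitin}, constructed matrices for which it is $\gg(\log 2\Pi(\bs{q}))^{-(d-1)}$. Badziahin and Velani \cite{BV} conjectured that for pairs the critical exponent is $1$, which corresponds to $d-2$ in general. For vectors, the exponent $d-2$ was reached up to an iterated logarithm by Badziahin \cite{Badziahin} and by Fregoli and Kleinbock \cite{FK}.

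The same question for rational matrices with a given denominator is older, and comes from numerical integration. Two elementary estimates, which we use repeatedly, are
\begin{equation}
\label{eq:basic}
\mb{P}(\bs{h}\in V)\leq p^{-m}\quad(\bs{h}\neq\bs{0}),\qquad\#\{\bs{h}\in\mb{F}_{p}^{r}:\Pi(\bs{h})\leq T\}\ll TL^{r-1}\quad(T>0,\ 1\leq r\leq d).
\end{equation}
A union bound gives matrices with
\begin{equation}
\label{eq:classical}
\rho(\bs{A})\gg\frac{p^{m}}{(\log p)^{d-1}}.
\end{equation}
For $m=1$ this goes back to Korobov and Bakhvalov; see \cite{Korobov}, \cite[Chapter 5]{Niederreiter}, and \cite{Zaremba} for composite moduli. For $n=1$ see \cite{Illarionov} and the references there. In the latter case Illarionov \cite{Illarionov} proved that (\ref{eq:classical}) is the true order for a typical matrix, so any better matrix is exceptional. The analogy with the real case suggests the following statement, which for $m=1$ is usually attributed to Zaremba.

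\begin{conj}
\label{conj:main}
For every prime $p$ there is $\bs{A}\in\mb{F}_{p}^{m\times n}$ with $\rho(\bs{A})\gg p^{m}(\log p)^{-(d-2)}$.
\end{conj}

The excluded case $m=n=1$ is Zaremba's conjecture on partial quotients for prime denominators. There, Moshchevitin, Murphy and Shkredov \cite{MMS} improved (\ref{eq:classical}) by a factor $\log\log p$, and a full proof is given in recent preprints of Shkredov \cite{Shkredov} and Zhang \cite{Zhang}. These arguments rely on continued fractions. We do not use their results.

\subsection{Main result}
Our first theorem improves (\ref{eq:classical}) for matrices of every shape and for every large prime.

\begin{theorem}
\label{thm:all}
There are constants $c,C>0$ such that, whenever $1\leq\mu\leq c\log\log p$, at least $e^{-C\mu}p^{mn}$ matrices $\bs{A}\in\mb{F}_{p}^{m\times n}$ satisfy $\rho(\bs{A})>\mu p^{m}(\log p)^{-(d-1)}$. In particular,
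$$\max_{\bs{A}}\rho(\bs{A})\gg\frac{p^{m}\log\log p}{(\log p)^{d-1}}.$$
\end{theorem}

The second theorem saves almost a whole logarithm outside a thin set of vectors.

\begin{theorem}
\label{thm:unbalanced}
Fix distinct indices $i,j\in\{1,\dotsc,d\}$. There is $\bs{A}\in\mb{F}_{p}^{m\times n}$ such that
$$\Pi(\bs{h})\gg\frac{p^{m}}{(\log p)^{d-2}\log\log p}$$
for all $\bs{h}\in V_{\bs{A}}\setminus\{\bs{0}\}$ with $\max\{|h_{i}|,|h_{j}|\}\geq p^{1/\log\log p}\min\{|h_{i}|,|h_{j}|\}$.
\end{theorem}

The omitted vectors meet only a proportion $O(1/\log\log p)$ of the dyadic boxes in $\mb{F}_{p}^{d}$.

Both theorems follow from a single estimate. Call $\bs{h}\in\mb{F}_{p}^{d}$ \emph{$D$-balanced} if
$$\max\{|h_{1}|,|h_{2}|\}<D\min\{|h_{1}|,|h_{2}|\}.$$

\begin{prop}
\label{prop:main}
There are constants $c_{0},C_{0}>0$ with the following property. Let $1\leq\mu\leq c_{0}L/\log L$. Then, with probability at least $e^{-C_{0}\mu}$, a subspace $V\in\mc{V}$ is such that every non-zero $\bs{h}\in V$ with $\Pi(\bs{h})\leq\mu p^{m}L^{1-d}$ is $e^{C_{0}\mu}$-balanced.
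\end{prop}

The constructions used over $\mb{R}$ choose the digits of a matrix one after another, and remove each dangerous vector at the scale where it becomes visible. A fraction with denominator $p$ has too few digits for this. We apply the method of Peres and Schlag \cite{PS} along one unipotent subgroup, where the digits suffice for the vectors with $|h_{1}|\geq|h_{2}|$. A counting result, Lemma \ref{lem:count}, takes the place of continued fractions. We then use the Bourgain--Gamburd method \cite{BG} to join the resulting set to its image under the exchange of the first two coordinates.

The idea of joining two halves by expansion is taken from \cite{MMS}. In our setting $\SL_{2}(\mb{F}_{p})$ need not act transitively. This causes no loss, because the two halves have the same density on every orbit.

We fall short of Conjecture \ref{conj:main}. The main reason is that we remove the balanced vectors by a union bound, which works only for $\mu\ll\log L$. Saving a power of $L$ for all vectors by this method would require a bound for their probability conditional on the event in Proposition \ref{prop:main}. We do not prove such a bound.

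\subsection{Applications}
For $\bs{g}\in\mb{Z}^{d}$, the Zaremba index $\rho(p,\bs{g})$ of the lattice rule with nodes $k\bs{g}/p$ modulo $1$ is the least value of $\Pi(\bs{h})$ over non-zero $\bs{h}\in\mb{Z}^{d}$ with $\bs{h}\cdot\bs{g}\equiv0\pmod p$. It governs the integration error for periodic functions of dominating mixed smoothness \cite[Chapter 5]{Niederreiter}. Taking $m=1$ and $\bs{g}=(1,-\bs{A})$ in Theorem \ref{thm:all} gives the following.

\begin{cor}
For every $d\geq3$ and every large prime $p$ there is $\bs{g}\in\mb{Z}^{d}$ with
$$\rho(p,\bs{g})\gg\frac{p\log\log p}{(\log p)^{d-1}}.$$
\end{cor}

Now take $n=1$. A vector with a zero entry has $\rho\leq p^{m-1}$, so the vectors given by Theorem \ref{thm:all} have no zero entries. We obtain the following improvement of the bound $(\log p)^{-m}$ recorded in \cite[Section 1]{Illarionov}.

\begin{cor}
For every $m\geq2$ and every large prime $p$ there are integers $a_{1},\dotsc,a_{m}$ with
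$$\min_{1\leq q<p}q\left\|\frac{a_{1}q}{p}\right\|\dotsm\left\|\frac{a_{m}q}{p}\right\|\gg\frac{\log\log p}{(\log p)^{m}}.$$
\end{cor}

\section{Expansion in $\SL_{2}(\mb{F}_{p})$}
\label{sec:expansion}

Let $G:=\SL_{2}(\mb{F}_{p})$, and put
$$u_{x}:=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad w:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
In this section $\|\cdot\|$ is the operator norm. We quote one deep result.

\begin{theorem}[Bourgain--Gamburd]
\label{thm:BG}
For each $\gamma>0$ there is $\eta>0$ such that the following holds for all primes $p$ that are large in terms of $\gamma$. Let $\nu$ be a symmetric probability measure on $G$ with $\nu(gH)\leq p^{-\gamma}$ for all $g\in G$ and all proper subgroups $H$. Then $\|\pi(\nu)\|\leq p^{-\eta}$ for every unitary representation $\pi$ of $G$ without non-zero invariant vectors.
\end{theorem}

This is the usual consequence of the $\ell^{2}$-flattening lemma of \cite{BG}, which rests on Helfgott's product theorem \cite{Helfgott}; see also \cite{Bourgain}. Indeed, flattening gives $\sum_{g}\nu^{*k}(g)^{2}\leq p^{-5/2}$ for some $k$ bounded in terms of $\gamma$, and every non-trivial irreducible representation of $G$ has dimension at least $(p-1)/2$.

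The next proposition is a version of \cite[Lemma 4]{MMS} for arbitrary representations. Its proof follows the girth argument of \cite{BG}.

\begin{prop}
\label{prop:mixing}
There are absolute constants $\kappa,K_{0}>0$ such that, for every integer $K$ with $K_{0}\leq K\leq p^{\kappa}$ and every unitary representation $\pi$ of $G$ without non-zero invariant vectors,
$$\Big\|\frac1K\sum_{j=1}^{K}\pi(u_{2j}wu_{-2j})\Big\|\leq K^{-\kappa}.$$
\end{prop}

\begin{proof}
By Sanov's theorem, $a:=u_{2}$ and $b:=w^{-1}aw$ freely generate a subgroup of $\SL_{2}(\mb{Z})$. We have $u_{2j}wu_{-2j}=wt_{j}$ with $t_{j}:=b^{j}a^{-j}$, so it suffices to bound the norm of $T:=K^{-1}\sum_{j}\pi(t_{j})$.

When a non-empty reduced word in $t_{1},\dotsc,t_{K}$ is written in terms of $a$ and $b$, adjacent powers merge only into $a^{i-j}$ or $b^{i-j}$ with $i\neq j$. Hence the $t_{j}$ freely generate a group $F$. Let $\nu$ be the distribution of $t_{i}^{-1}t_{j}$, where $i,j$ are independent and uniform. It is symmetric, and $\pi(\nu)=T^{*}T$.

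By Kesten's theorem \cite{Kesten}, $\sum_{j}(t_{j}+t_{j}^{-1})$ has norm $2\sqrt{2K-1}$ on $\ell^{2}(F)$. By positivity, the norm of $\sum_{j}t_{j}$ is no larger, so $\nu$ has norm at most $8/K$. If $Z\subset F$ is cyclic, then $\ell^{2}(F/Z)$ is weakly contained in $\ell^{2}(F)$. Therefore, for $K\geq64$ and $r\geq1$,
\begin{equation}
\label{eq:cyclic}
\nu^{*2r}(Z)\leq(8/K)^{2r}\leq K^{-r}.
\end{equation}

Take $r:=\lfloor\log p/(2000\log K)\rfloor$, which is positive if $\kappa\leq1/2000$. Each matrix $t_{j}^{\pm1}$ has norm at most $K^{3}$. A word of length at most $120$ in elements of the support of $\nu^{*2r}$ thus has norm at most $K^{1440r}<p/2$. If such a word is trivial modulo $p$, it is trivial in $F$.

Let $H$ be a proper subgroup of $G$, and let $S$ be the set of elements in the support of $\nu^{*2r}$ that reduce into $H$. By Dickson's classification, $H$ is metabelian or has exponent dividing $120$. In the second case $S\subset\{1\}$. In the first case $[[x,y],[x^{-1},y]]=1$ for all $x,y\in S$. Two non-commuting elements of a free group satisfy no non-trivial relation, so the elements of $S$ commute and lie in a cyclic group. Reducing modulo $p$, and using symmetry and (\ref{eq:cyclic}), we get
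$$\nu^{*r}(gH)\leq\nu^{*2r}(H)^{1/2}\leq K^{-r/2}\leq p^{-1/8000}.$$
Theorem \ref{thm:BG} gives $\|T\|^{2r}\leq p^{-\eta}$ with $\eta>0$ absolute. Hence $\|T\|\leq K^{-1000\eta}$.
\end{proof}

\section{Proof of Proposition \ref{prop:main} and of the theorems}
\label{sec:proof}

The group $G$ acts on the first two coordinates of $\mb{F}_{p}^{d}$, and hence on $\mc{V}$. Explicitly,
$$u_{x}\bs{h}=(h_{1}+xh_{2},h_{2},\dotsc,h_{d}),\qquad w\bs{h}=(h_{2},-h_{1},h_{3},\dotsc,h_{d}).$$
Write $\bs{h}':=(h_{2},\dotsc,h_{d})$. For $D\geq1$ define
$$\Pi_{D}(\bs{h}):=\min\big\{p,\max\{1,|h_{1}|,D|h_{2}|\}\big\}\,\Pi(\bs{h}').$$
This function is non-decreasing in $D$, and it equals $\Pi(\bs{h})$ when $|h_{1}|\geq D|h_{2}|$. By the triangle inequality,
\begin{equation}
\label{eq:stable}
\Pi_{D}(u_{x}\bs{h})\leq2\,\Pi_{D}(\bs{h})\qquad\text{for }|x|\leq D.
\end{equation}
For $\mu$ as in Proposition \ref{prop:main}, we fix from now on
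$$\eps:=2\mu L^{1-d},\qquad\theta:=\eps L^{d-2}=2\mu/L,$$
and
$$\mc{G}_{D}:=\{V\in\mc{V}:\Pi_{D}(\bs{h})>\eps p^{m}\text{ for all }\bs{h}\in V\setminus\{\bs{0}\}\}.$$
The subspaces in $\mc{G}_{1}$ contain no dangerous vector with $|h_{1}|\geq|h_{2}|$. There are many of them.

\begin{lem}
\label{lem:half}
If $c_{0}$ is small enough, then $\mb{P}(\mc{G}_{1})\geq e^{-C_{1}\mu}$ for some constant $C_{1}$.
\end{lem}

\noindent This lemma is proved in Section \ref{sec:half}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $f$ be the indicator function of $\mc{G}_{1}$, and let $\delta:=\mb{E}f$. Write $f=f_{0}+f_{1}$, where $f_{0}$ is the orthogonal projection of $f$ onto the $G$-invariant functions in $L^{2}(\mc{V},\mb{P})$. Then $\mb{E}f_{0}^{2}\geq\delta^{2}$ and $\mb{E}f_{1}^{2}\leq\delta$. Put
$$K:=\left\lceil\max\{K_{0},(2e^{C_{1}\mu})^{1/\kappa}\}\right\rceil.$$
Since $\mu\ll L/\log L$, we have $K\leq p^{\kappa}$. We substitute $V\mapsto u_{-2j}V$ and apply Proposition \ref{prop:mixing} on the orthogonal complement of the invariant functions. Together with Lemma \ref{lem:half}, this gives
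$$\frac1K\sum_{j=1}^{K}\mb{E}\big[f(u_{2j}V)f(u_{2j}wV)\big]\geq\delta^{2}-K^{-\kappa}\delta\geq\frac{\delta^{2}}{2}.$$
Hence there is $j\leq K$ such that, with probability at least $\delta^{2}/2$, both $u_{2j}V$ and $u_{2j}wV$ belong to $\mc{G}_{1}$.

Take such a $V$, and let $D:=2K$. Since $\mc{G}_{1}\subset\mc{G}_{D}$, inequality (\ref{eq:stable}) shows that every non-zero $\bs{h}\in V$ satisfies
$$\Pi_{D}(\bs{h})>\frac{\eps p^{m}}{2}\qquad\text{and}\qquad\Pi_{D}(w\bs{h})>\frac{\eps p^{m}}{2}.$$
If $\bs{h}$ is not $D$-balanced, then one of the left-hand sides equals $\Pi(\bs{h})$, so that $\Pi(\bs{h})>\mu p^{m}L^{1-d}$. Finally, $D\leq e^{C_{0}\mu}$ and $\delta^{2}/2\geq e^{-C_{0}\mu}$ for a suitable $C_{0}$, because $\mu\geq1$.
\end{proof}

To return to matrices, note that a subspace has the form $V_{\bs{A}}$ unless it contains a line of $\mb{F}_{p}^{m}\times\{\bs{0}\}$. By (\ref{eq:basic}), this exception has probability at most $2/p$.

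\begin{proof}[Proof of Theorem \ref{thm:unbalanced}]
Permuting the coordinates preserves $\mb{P}$, so Proposition \ref{prop:main} holds with $i,j$ in place of $1,2$. Apply it with $\mu:=\min\{c_{0},C_{0}^{-1}\}L/\log L$. Then $e^{C_{0}\mu}\leq p^{1/\log L}$ and $e^{-C_{0}\mu}>2/p$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The number of $D$-balanced vectors with $\Pi(\bs{h})\leq T$ is $O(TL^{d-2}\log2D)$. Indeed, there are $O(L^{d-2}\log2D)$ choices for the dyadic sizes of $h_{3},\dotsc,h_{d}$ and of the ratio $|h_{1}|/|h_{2}|$. For each choice, the sum over the dyadic sizes of $h_{2}$ is geometric and is $O(T)$.

Take $D=e^{C_{0}\mu}$ and $T=\mu p^{m}L^{1-d}$. By (\ref{eq:basic}), the probability that $V$ contains one of these vectors is $O(\mu^{2}/L)$. So, with probability at least
$$e^{-C_{0}\mu}-O(\mu^{2}/L)-2/p,$$
we have $V=V_{\bs{A}}$ with $\rho(\bs{A})>T$. For $\mu\leq(\log L)/(2C_{0})$ this probability is at least $e^{-C_{0}\mu}/2$. Since $\#\mc{V}\geq p^{mn}$, the theorem follows.
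\end{proof}

\section{Proof of Lemma \ref{lem:half}}
\label{sec:half}

\subsection{Construction of the nested sets}
Let $J$ be the integer with $2^{J}<p<2^{J+1}$, and let $s$ be the least integer with $2^{s}\geq L^{d^{2}}$. Note that $\theta s\ll c_{0}$. For at least half of the subspaces $V$, we shall find many integers $x\in[0,2^{J})$ with $u_{x}V\in\mc{G}_{1}$.

For $0\leq j<J$ let
$$B_{j}:=\left\{\bs{h}\in\mb{F}_{p}^{d}:0<2^{j}|h_{2}|<p,\quad2^{j}|h_{2}|\,\Pi(\bs{h}')\leq\eps p^{m}\right\}.$$
Let $B_{j}^{+}$ be the part of $B_{j}$ where $2^{j+s+2}|h_{2}|\geq p$, and let $B_{j}^{-}$ be the rest. Membership of these sets does not depend on $h_{1}$. Put
$$R_{j}(V):=\sum_{\bs{h}\in V\cap B_{j}^{+}}\frac{2^{j}|h_{2}|}{p}.$$
For a given $h_{2}$ there are $p$ choices of $h_{1}$, and by (\ref{eq:basic}) there are $O(\eps p^{m}L^{d-3}2^{-j}h_{2}^{-2})$ choices of $(h_{3},\dotsc,h_{d})$. Hence
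$$\mb{E}R_{j}\ll\eps L^{d-3}\sum_{2^{-j-s-2}p\leq|h_{2}|<2^{-j}p}\frac{1}{|h_{2}|}\ll\eps sL^{d-3}.$$
By Markov's inequality, with probability at least $3/4$ we have
\begin{equation}
\label{eq:startone}
\sum_{j=0}^{J-1}R_{j}(V)\ll\theta s.
\end{equation}

Next, suppose that $u_{x}V\notin\mc{G}_{2^{J}}$ for some $x$. Then $V$ contains a non-zero $\bs{h}$ such that either $h_{2}=0$ and $\Pi(\bs{h})\leq\eps p^{m}$, or $\Pi(\bs{h}')\leq2\eps p^{m-1}$. By (\ref{eq:basic}), this has probability $O(\theta)$, which is less than $1/4$. Therefore at least half of all $V$ satisfy both (\ref{eq:startone}) and
\begin{equation}
\label{eq:starttwo}
u_{x}V\in\mc{G}_{2^{J}}\quad\text{for all }x.
\end{equation}
We fix such a $V$.

A \emph{dyadic interval of length $2^{j}$} is a set $\mb{Z}\cap[a2^{j},(a+1)2^{j})$ with $a\in\mb{Z}$. For $j\geq J$ let $S_{j}:=\mb{Z}\cap[0,2^{J})$. For $j=J-1,\dotsc,0$, let $S_{j}$ be the union of those dyadic intervals $I\subset S_{j+1}$ of length $2^{j}$ for which
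$$u_{y}V\in\mc{G}_{2^{j}}\quad\text{for all }y\in I.$$
By construction and by (\ref{eq:starttwo}), we have $u_{y}V\in\mc{G}_{2^{j}}$ whenever $y\in S_{j}$. Write $\sigma_{j}:=2^{-J}\#S_{j}$.

\subsection{Estimate of one step}
We claim that
\begin{equation}
\label{eq:step}
\sigma_{j+1}-\sigma_{j}\ll(\theta+R_{j}(V))\,\sigma_{j+s}\qquad(0\leq j<J).
\end{equation}
The proof uses the following bound, which is established in Section \ref{sec:count}.

\begin{lem}
\label{lem:count}
Let $\Delta\geq1$ and $W\in\mc{G}_{\Delta}$. Let $H_{2},\dotsc,H_{d}\geq1$ and $H_{1}:=\Delta H_{2}$. Then
$$\#\{\bs{h}\in W:|h_{i}|\leq4H_{i}\text{ for all }i\}\ll\frac{H_{1}\dotsm H_{d}}{p^{m}}+\eps^{1-d}.$$
\end{lem}

Put $D:=2^{j}$ and let $x\in S_{j+1}\setminus S_{j}$. There is an integer $y$ with $|x-y|<D$ and $u_{y}V\in\mc{G}_{2D}\setminus\mc{G}_{D}$. So some $\bs{h}\in V$ satisfies
$$\Pi_{D}(u_{y}\bs{h})\leq\eps p^{m}<\Pi_{2D}(u_{y}\bs{h}).$$
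The two outer quantities can differ only if $0<D|h_{2}|<p$ and $|h_{1}+yh_{2}|<2D|h_{2}|$. It follows that
\begin{equation}
\label{eq:witness}
\bs{h}\in V\cap B_{j}\qquad\text{and}\qquad|h_{1}+xh_{2}|\leq3D|h_{2}|,
\end{equation}
where $h_{1}+xh_{2}$ is computed in $\mb{F}_{p}$. We call any $\bs{h}$ satisfying (\ref{eq:witness}) a \emph{witness} for $x$.

The set $S_{j+s}$ contains $S_{j+1}$, and it is a union of dyadic intervals of length $\Delta:=2^{\min\{j+s,J\}}$. Let $I$ be one of them. To prove (\ref{eq:step}), it is enough to show that the proportion of points of $I$ having a witness is $O(\theta+R_{j}(V))$.

Fix $\bs{h}\in V\cap B_{j}$. As $x$ runs through $I$, the integers $h_{1}+xh_{2}$ run in steps of $|h_{2}|$ through an interval of length at most $\Delta|h_{2}|$. Since $D|h_{2}|<p$, only $O(1+\Delta|h_{2}|/p)$ multiples of $p$ lie within $3D|h_{2}|$ of this interval. Each multiple accounts for at most $6D+1$ values of $x$. Thus $\bs{h}$ is a witness for a proportion
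\begin{equation}
\label{eq:proportion}
\ll\frac{D}{\Delta}+\frac{D|h_{2}|}{p}
\end{equation}
of the points of $I$.

If $\bs{h}\in B_{j}^{+}$, then $\Delta|h_{2}|\geq p/4$, and (\ref{eq:proportion}) is $O(D|h_{2}|/p)$. These vectors contribute $O(R_{j}(V))$ in total.

If $\bs{h}\in B_{j}^{-}$, then $j+s\leq J$, $\Delta=2^{s}D$ and $\Delta|h_{2}|<p/4$. In this case (\ref{eq:proportion}) is $O(2^{-s})$. We sort these vectors by the powers of two $H_{2},\dotsc,H_{d}$ for which
$$H_{i}\leq\max\{1,|h_{i}|\}<2H_{i}.$$
There are $O(L^{d-1})$ classes, and each satisfies $DH_{2}^{2}H_{3}\dotsm H_{d}\leq\eps p^{m}$. Choose $x_{0}\in I$, so that $W:=u_{x_{0}}V$ lies in $\mc{G}_{\Delta}$. If $\bs{h}$ is a witness for a point of $I$, then
$$|h_{1}+x_{0}h_{2}|\leq(3D+\Delta)|h_{2}|\leq4\Delta H_{2}.$$
Hence $u_{x_{0}}\bs{h}$ is one of the vectors counted in Lemma \ref{lem:count}. The total contribution of $B_{j}^{-}$ is therefore
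$$\ll\sum_{H_{2},\dotsc,H_{d}}\left(\frac{DH_{2}^{2}H_{3}\dotsm H_{d}}{p^{m}}+2^{-s}\eps^{1-d}\right)\ll\eps L^{d-2}+2^{-s}\eps^{1-d}L^{d-1},$$
where we summed the first term geometrically over $H_{2}$. Since $\eps\geq L^{1-d}$ and $2^{s}\geq L^{d^{2}}$, the last term is at most $L^{-d}\leq\theta$. This proves (\ref{eq:step}).

\subsection{Conclusion}
Write (\ref{eq:step}) as $\sigma_{j}\geq\sigma_{j+1}-a_{j}\sigma_{j+s}$, where $0\leq a_{j}\ll\theta+R_{j}(V)$ for $j<J$ and $a_{j}=0$ for $j\geq J$. By (\ref{eq:startone}), any $s$ consecutive numbers $a_{j}$ have sum $O(\theta s)$. We choose $c_{0}$ so small that all such sums are at most $1/4$.

We show by downward induction that $\sigma_{j}\geq(1-2a_{j})\sigma_{j+1}$. This is clear for $j\geq J$. If it holds for all indices greater than $j$, then
$$\sigma_{j+1}\geq\Big(1-2\sum_{i=j+1}^{j+s-1}a_{i}\Big)\sigma_{j+s}\geq\frac{\sigma_{j+s}}{2},$$
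which gives the inequality for $j$. Consequently,
$$\sigma_{0}\geq\prod_{j=0}^{J-1}(1-2a_{j})\geq\exp\Big(-4\sum_{j=0}^{J-1}a_{j}\Big)\geq e^{-O(\theta L)}=e^{-O(\mu)}.$$
This holds for at least half of all $V$, and $u_{x}V\in\mc{G}_{1}$ for every $x\in S_{0}$. Each $u_{x}$ preserves $\mb{P}$, so averaging over $x\in[0,2^{J})$ gives $\mb{P}(\mc{G}_{1})\geq\frac12e^{-O(\mu)}$. As $\mu\geq1$, the lemma follows.\qed

\section{Proof of Lemma \ref{lem:count}}
\label{sec:count}

We first transfer the hypothesis to the orthogonal complement $W^{\perp}$, by a pigeonhole argument in the spirit of Cassels and Swinnerton-Dyer \cite{CSD}. We then count with a Fej\'er kernel.

For $t>0$ let
$$v(t):=\prod_{i=1}^{d}\min\{p,\max\{1,tH_{i}\}\}.$$
This function is continuous and non-decreasing, and it ranges from $1$ to $p^{d}$. It satisfies $v(\lambda t)\leq\lambda^{d}v(t)$ for $\lambda\geq1$. Choose $t_{0}$ with $v(t_{0})=\eps p^{m}$. Since $H_{1}=\Delta H_{2}$, every $\bs{h}$ with $|h_{i}|\leq t_{0}H_{i}$ for all $i$ satisfies $\Pi_{\Delta}(\bs{h})\leq v(t_{0})$. As $W\in\mc{G}_{\Delta}$, we conclude that
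\begin{equation}
\label{eq:empty}
W\text{ contains no non-zero }\bs{h}\text{ with }|h_{i}|\leq t_{0}H_{i}\text{ for all }i.
\end{equation}

Let $t:=\max\{4dt_{0}/\eps,32d\}$. We claim that
\begin{equation}
\label{eq:dual}
W^{\perp}\text{ contains no non-zero }\bs{k}\text{ with }|k_{i}|<\frac{p}{tH_{i}}\text{ for all }i.
\end{equation}
Suppose that $\bs{k}$ is such a vector, and consider
$$X:=\{\bs{z}\in\mb{Z}^{d}:0\leq z_{i}\leq\min\{p-1,t_{0}H_{i}\}\text{ for all }i\}.$$
The elements of $X$ are distinct modulo $p$, and $\#X\geq v(t_{0})=\eps p^{m}$. For $\bs{z}\in X$, the integer $\bs{k}\cdot\bs{z}$ has absolute value at most $dpt_{0}/t\leq\eps p/4$. So it takes at most $\eps p/2+1<\eps p$ values, and some value is taken more than $p^{m-1}$ times. The corresponding vectors lie in one coset of the hyperplane $\bs{k}^{\perp}\supset W$, which is a union of $p^{m-1}$ cosets of $W$. Two of them therefore differ by a non-zero element of $W$. This contradicts (\ref{eq:empty}), and (\ref{eq:dual}) follows.

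Now let
$$Y:=\left\{\bs{k}\in\mb{Z}^{d}:0\leq k_{i}<\frac{p}{tH_{i}}\text{ for all }i\right\},\qquad\Phi(\bs{h}):=\Big|\sum_{\bs{k}\in Y}e^{2\pi\mathrm{i}\,\bs{k}\cdot\bs{h}/p}\Big|^{2}.$$
Since $tH_{i}\geq1$, the elements of $Y$ are distinct modulo $p$, and $\#Y\geq p^{d}/v(t)$. By (\ref{eq:dual}), they are also distinct modulo $W^{\perp}$. Orthogonality of characters gives
$$\sum_{\bs{h}\in W}\Phi(\bs{h})=p^{n}\,\#Y.$$
If $|h_{i}|\leq4H_{i}$ for all $i$, then $|\bs{k}\cdot\bs{h}|/p\leq4d/t\leq1/8$ for every $\bs{k}\in Y$, and so $\Phi(\bs{h})\geq(\#Y)^{2}/2$. The number of such $\bs{h}\in W$ is thus at most
$$\frac{2p^{n}}{\#Y}\leq\frac{2v(t)}{p^{m}}\ll\frac{v(1)+\eps^{-d}v(t_{0})}{p^{m}}\leq\frac{H_{1}\dotsm H_{d}}{p^{m}}+\eps^{1-d},$$
as required.\qed

\end{document}
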